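\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\blacksquare$\medskip}

\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Tr}[1]{\mathrm{Tr}_{R\,(#1)}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\Mb}[1]{M_{\overline{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Quantum Matrix Algebras of BMW type:\\
a Short Proof of the Newton and Wronski Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characteristic subalgebra of a quantum matrix algebra of
Birman-Murakami-Wenzl (BMW) type contains power sums and analogues of the
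elementary and complete symmetric functions. Ogievetsky and Pyatov proved that
these elements satisfy Newton and Wronski relations, with corrections that
involve one more element, the 2-contraction.

We give a short self-contained proof of their theorem under the same
restrictions on the parameters. The quantum matrix enters only through the fact
that it defines a cyclic and multiplicative functional on the BMW algebras. For
every such functional the Newton relations result from two telescoping sums,
and the Wronski relations from a comparison of two generating functions.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Quantum matrix (QM-) algebras \cite{Hl,IOP1} form a family which contains the
RTT-algebras \cite{FRT} and the reflection equation algebras \cite{C,KS}. Each
of them has a commutative `characteristic' subalgebra, whose elements play the
role of symmetric functions in the eigenvalues of the quantum matrix. When the
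defining R-matrix is of Hecke type, the power sums and the elementary and
complete symmetric functions obey $q$-analogues of the classical Newton and
Wronski relations \cite{IOP,IOP1}. The Newton relations come there from the
recursion for the Hecke (anti)symmetrizers by a single telescoping sum.

\smallskip
The orthogonal and symplectic QM-algebras, and their super-analogues, are
governed by the Birman-Murakami-Wenzl (BMW) algebras. For this type the Newton
and Wronski relations were found by O.~Ogievetsky and P.~Pyatov. They appeared
in \cite{OP0} and are the main result of \cite{OP} (theorem 5.2 there); for an
application to the spectra of quantum matrices see \cite{OP2}. The proof in
\cite{OP}, the only one for the full statement that we know of, goes through
matrix identities. It uses a $\star$-product of quantum matrices, the rank one
property of a spectral projector of the R-matrix, and two linear maps, one of
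which is inverted by means of the skew inverse of a twisted R-matrix. A system
of matrix recursions is then solved with the help of a sequence of auxiliary
matrices, and the Newton relations are the R-trace of the solution. The Wronski
relations take a further induction.

\smallskip
A special case of the Wronski relations is also known in knot theory. Morton,
Pokorny and Samuelson \cite{MPS} obtained it in the Kauffman skein of the
annulus, with generic parameters, from a product rule for orthogonal characters.

\smallskip
The proof given here needs none of these tools. It rests on two observations.
First, cyclicity and multiplicativity of the trace are enough to extract the
2-contraction from every word that occurs, so the whole calculation can be done
with scalars. Second, the sum of the terms by which the BMW case differs from
the Hecke case is itself computed by telescoping, see eq.~(\ref{key}). Thus no
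system of recursions has to be solved. The theorem comes out for every
multiplicative trace on the BMW algebras.

\smallskip
Sections \ref{sec2}--\ref{sec4} introduce the objects that enter the theorem.
We need just two facts about them: the symmetrizers are idempotents
(lemma~\ref{idem}), and a quantum matrix defines a multiplicative trace
(proposition~\ref{multtr}). Both are known, and we include direct proofs so that
the argument depends only on the standard relations of the BMW algebra.

\smallskip
Section \ref{sec5} contains the theorem and its proof. Part of subsection
\ref{subsec5.1} comes from \cite{OP}. The device of moving a generator $\kappa_j$
along a chain of braid generators is used there in the proof of proposition 4.7,
and our recursions (\ref{rec1}), (\ref{rec2}) are the scalar counterparts of
lemma 5.1 there; we derive them anew from the two properties of the trace. In
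subsection \ref{subsec5.2} the first telescoping sum is that of the Hecke case,
while the second one replaces the solution of the matrix recursions. Generating
functions are used as in the classical theory \cite{Mac} and in Morton's
treatment of the Hecke case \cite{Mor}.

\section{Birman-Murakami-Wenzl algebras}\label{sec2}

\subsection{Definition}\label{subsec2.1}

We fix $q\in\mathbb{C}\setminus\{0,\pm1\}$ and
$\mu\in\mathbb{C}\setminus\{0,q,-q^{-1}\}$ and write
\[
\lambda:=q-q^{-1},\qquad i_q:=\frac{q^i-q^{-i}}{\lambda},\qquad
\eta:=\frac{(q-\mu)(q^{-1}+\mu)}{\lambda\mu}
=\frac{1+\lambda\mu-\mu^2}{\lambda\mu}\neq 0 .
\]
Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of the braid group on
$n$ strands, and let
\begin{equation}\label{kappa}
\kappa_i:=(\lambda\mu)^{-1}(q-\sigma_i)(q^{-1}+\sigma_i).
\end{equation}
The {\em BMW algebra} $\W_n$ \cite{BW,Mur} is the quotient of the complex group
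algebra of the braid group by the following (redundant) relations, in which
$|i-j|=1$ and $\eps=\pm1$:
\begin{gather}
\sigma_i\kappa_i=\kappa_i\sigma_i=\mu\kappa_i,\qquad
\kappa_i^2=\eta\kappa_i,\qquad
\sigma_i-\sigma_i^{-1}=\lambda(1-\kappa_i),\label{bmw1}\\
\kappa_i\sigma_j^{\eps}\kappa_i=\mu^{-\eps}\kappa_i,\qquad
\kappa_i\kappa_j\kappa_i=\kappa_i,\label{bmw2}\\
\kappa_i\sigma_j^{\eps}\sigma_i^{\eps}=\kappa_i\kappa_j
=\sigma_j^{\eps}\sigma_i^{\eps}\kappa_j .\label{bmw3}
\end{gather}
We put $\W_0=\W_1=\mathbb{C}$. An element $\alpha\in\W_n$ keeps its name in the
larger algebras, and $\alpha^{\uparrow k}$ denotes its image under
$\sigma_i\mapsto\sigma_{i+k}$. Note that $\W_n$, $\kappa_i$ and $\eta$ depend on
$q$ only through $\lambda$. They are therefore unchanged by the substitution
$q\mapsto-q^{-1}$.

\subsection{Symmetrizers and antisymmetrizers}\label{subsec2.2}

The numbers $d_i:=\mu-q^{2i-1}$ satisfy
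\begin{equation}\label{dd}
d_i-\lambda q^{2i}=d_{i+1},\qquad q\,d_i-\lambda\mu=q^{-1}d_{i+1}.
\end{equation}
Assume that
\begin{equation}\label{cond-s}
j_q\neq0,\qquad \mu\neq q^{2j-3}\qquad\text{for } j=2,\dots,n,
\end{equation}
so that $d_1,\dots,d_{n-1}$ are nonzero. Put $b_0:=1$ and, for $1\le i<n$,
\begin{equation}\label{b}
b_i:=q^{-i}+i_q\Bigl(\sigma_i+\frac{\lambda\mu}{d_i}\,\kappa_i\Bigr)
=q^{i}+i_q\Bigl(\sigma_i^{-1}+\frac{\lambda q^{2i-1}}{d_i}\,\kappa_i\Bigr).
\end{equation}
The two expressions agree by (\ref{bmw1}). The $b_i$ are multiples of special
values of the baxterized elements \cite{J,I}. The {\em symmetrizers}
$s^{(i)}\in\W_i$, $i\le n$, are given by
\begin{equation}\label{sym}
s^{(0)}:=1,\qquad (i+1)_q\,s^{(i+1)}:=s^{(i)}\,b_i\,s^{(i)} .
\end{equation}
The {\em antisymmetrizers} $a^{(i)}$, $i\le n$, are given by the same formulas
with $q$ replaced by $-q^{-1}$. They are defined when
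\begin{equation}\label{cond-a}
j_q\neq0,\qquad \mu\neq -q^{3-2j}\qquad\text{for } j=2,\dots,n .
\end{equation}
These are the elements and the restrictions of \cite{OP}, subsection 2.4. The
next lemma is well known, see \cite{HSch,TW,OP}.

\begin{lem}\label{idem}
For $i\le n$ one has $s^{(i)}\sigma_j=q\,s^{(i)}$ for all $j<i$, and
$s^{(i)}s^{(k)}=s^{(i)}$ for all $k\le i$.
\end{lem}

\begin{proof}
The first assertion gives $s^{(i)}\kappa_j=0$, hence
$s^{(i)}b_j=(j+1)_q\,s^{(i)}$ for $j<i$, and so implies the second. We prove the
first by induction; it is empty for $i\le1$. Suppose that it holds for
$e:=s^{(i)}$, where $1\le i<n$. For $s^{(i+1)}$ only the case $j=i$ is then in
question. The element $s^{(i-1)}$ commutes with $\sigma_i$ and is absorbed by
$e$, so $i_q(i+1)_q\,s^{(i+1)}=e\,b_ib_{i-1}s^{(i-1)}$. It remains to show that
$e\,b_ib_{i-1}(\sigma_i-q)=0$.

Write $\nu_i:=\lambda\mu/d_i$. We have
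\[
e\,b_ib_{i-1}=i_q\,e\,\Bigl[\,q^{1-i}(q^{-1}+\sigma_i+\nu_i\kappa_i)
+(i-1)_q\,\sigma_i\sigma_{i-1}
+(i-1)_q\,\nu_i\,\kappa_i(\sigma_{i-1}+q\kappa_{i-1})\Bigr],
\]
where the last two terms are absent for $i=1$. Here we used
$e\,b_{i-1}=i_qe$, the equality
$e\,\sigma_i\kappa_{i-1}=q^{-1}e\,\kappa_i\kappa_{i-1}$, which follows from
(\ref{bmw3}), and the equality $\nu_{i-1}(q^{-1}+\nu_i)=q\nu_i$, which follows
from (\ref{dd}). Now multiply by $\sigma_i-q$ on the right. The middle term
vanishes, since
$e\,\sigma_i\sigma_{i-1}\sigma_i=e\,\sigma_{i-1}\sigma_i\sigma_{i-1}
=q\,e\,\sigma_i\sigma_{i-1}$. The other two cancel, since by (\ref{kappa}),
(\ref{bmw1}) and (\ref{bmw3})
\begin{align*}
q^{1-i}(q^{-1}+\sigma_i+\nu_i\kappa_i)(\sigma_i-q)
&=q^{1-i}\nu_i(\mu-q-d_i)\,\kappa_i=q\lambda\,(i-1)_q\,\nu_i\,\kappa_i,\\
\kappa_i(\sigma_{i-1}+q\kappa_{i-1})(\sigma_i-q)
&=\kappa_i\bigl((1-q^2)\kappa_{i-1}-q(\sigma_{i-1}-\sigma_{i-1}^{-1})\bigr)
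=-q\lambda\,\kappa_i .
\end{align*}
\end{proof}

\section{R-matrices}\label{sec3}

\subsection{Definition and notation}\label{subsec3.1}

Let $V$ be a finite dimensional complex vector space. Subscripts indicate the
factors of $V^{\otimes n}$ in which an operator acts; for an operator $X$ on
$V^{\otimes2}$ we abbreviate $X_{i\,i+1}$ to $X_i$. The identity is denoted by
$I$, the flip by $P$, and the trace in the $i$-th factor by $\tr_{(i)}$.

An {\em R-matrix} is an invertible operator $R$ on $V^{\otimes 2}$ with
$R_1R_2R_1=R_2R_1R_2$. It is of {\em BMW type} if $\sigma_i\mapsto R_i$ defines
representations $\rho_R$ of the algebras $\W_n$. Two R-matrices form a
{\em compatible pair} $\{R,F\}$ if
\begin{equation}\label{compat}
R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 ;
\end{equation}
the pair $\{R,R\}$ is an example. Finally, $R$ is {\em skew invertible} if
\begin{equation}\label{skew}
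\tr_{(2)}R_{12}\Psi_{23}=\tr_{(2)}\Psi_{12}R_{23}=P_{13}
\end{equation}
for some operator $\Psi$ on $V^{\otimes2}$. In this case we put
$D_1:=\tr_{(2)}\Psi_{12}$. The {\em R-trace} of a matrix $X$, with entries in any
vector space, is $\tr_RX:=\tr(DX)$. The symbol $\Tr{i,\dots,j}$ stands for the
R-trace in the factors $i,\dots,j$. By (\ref{skew}), $\Tr{2}R_1=I$.

\subsection{Invariance of the R-trace}\label{subsec3.2}

The following properties are standard, see \cite{I,O,IOP1}.

\begin{lem}\label{inv}
Let $\{R,F\}$ be a compatible pair with $R$ skew invertible. Then
\begin{itemize}
\item[{\rm a)}] $\Tr{2}\bigl(F_1^{\eps}X_1F_1^{-\eps}\bigr)=I\,\tr_RX$ for
$\eps=\pm1$ and any matrix $X$ on $V$ with entries in a vector space;
\item[{\rm b)}] $R_1$ commutes with $D_1D_2$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{skew}), every $X\in\mathrm{End}(V)$ has the form
$X_2=\tr_{(1)}(Y_1R_{12})$: take $Y_2=\tr_{(1)}(X_1\Psi_{12})$. Moreover
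$\tr_RX=\tr\,Y$, because $\Tr{2}R_1=I$.

a) By linearity we may take $X\in\mathrm{End}(V)$. Write (\ref{compat}) as
$F_2^{\eps}R_1F_2^{-\eps}=F_1^{-\eps}R_2F_1^{\eps}$, multiply by $Y_1$ and apply
$\tr_{(1)}\Tr{3}$. The result is
$\Tr{3}(F_2^{\eps}X_2F_2^{-\eps})=I\,\tr\,Y$, as required.

b) We have just seen that the blocks $R^{bc}$ in $R=\sum E_{bc}\otimes R^{bc}$
span $\mathrm{End}(V)$; here $E_{bc}$ are the matrix units. Hence the operators
$T=Y_1R_1Z_1$ with $Y,Z\in\mathrm{End}(V)$, among which are all
$E_{ad}\otimes R^{bc}$, span $\mathrm{End}(V^{\otimes2})$. By a) for the pair
$\{R,R\}$, both $\Tr{1,2}(TR_1^{-1})$ and $\Tr{1,2}(R_1^{-1}T)$ equal
$\tr_RY\,\tr_RZ$. Thus $R_1^{-1}D_1D_2$ and $D_1D_2R_1^{-1}$ have the same trace
against every operator, and so coincide.
\end{proof}

\section{Quantum matrix algebra}\label{sec4}

\subsection{Definition}\label{subsec4.1}

Let $\{R,F\}$ be a compatible pair in which $R$ is skew invertible and of BMW
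type. The {\em BMW type QM-algebra} $\mathcal{M}(R,F)$ is the unital algebra
generated by the entries of a matrix $M$ on $V$, with the relations
\begin{equation}\label{qma}
R_1\Mb{1}\Mb{2}=\Mb{1}\Mb{2}R_1,\qquad\text{where}\quad
\Mb{1}:=M_1,\quad \Mb{j+1}:=F_j\Mb{j}F_j^{-1}.
\end{equation}
The definition in \cite{OP} requires in addition that $R$ and $F$ be strict skew
invertible. We shall not need this.

\subsection{Characteristic subalgebra}\label{subsec4.2}

\begin{defin}
A multiplicative trace with values in a commutative unital
$\mathbb{C}$-algebra $\mathcal{C}$ is a family of linear maps
$\ch_n:\W_n\to\mathcal{C}$, $n\ge0$, such that $\ch_0(1)=1$ and
\begin{align}
\ch_n(\alpha\beta)&=\ch_n(\beta\alpha)&&(\alpha,\beta\in\W_n),\label{cyc}\\
\ch_{k+l}(\alpha\,\beta^{\uparrow k})&=\ch_k(\alpha)\,\ch_l(\beta)
&&(\alpha\in\W_k,\ \beta\in\W_l).\label{mult}
\end{align}
\end{defin}

The next statement and the method of its proof are due to Isaev, Ogievetsky and
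Pyatov \cite{IOP1}.

\begin{prop}\label{multtr}
The elements
$\ch_n(\alpha):=\Tr{1,\dots,n}\bigl(\Mb{1}\cdots\Mb{n}\,\rho_R(\alpha)\bigr)$,
where $\alpha\in\W_n$, $n\geq 0$, span a commutative subalgebra
$\mathcal{C}(R,F)$ of $\mathcal{M}(R,F)$, called the characteristic subalgebra.
The maps $\ch_n$ form a multiplicative trace with values in it.
\end{prop}

\begin{proof}
For a matrix $X$ acting in the first $n$ factors put
$X^{\uparrow}:=(F_1\cdots F_n)X(F_1\cdots F_n)^{-1}$. This shift does not change
when $n$ is increased, it respects products, and it fixes scalars. By
(\ref{compat}) and the braid relation for $F$ we have $R_j^{\uparrow}=R_{j+1}$
and $F_j^{\uparrow}=F_{j+1}$, whence $\Mb{j}^{\uparrow}=\Mb{j+1}$. By
lemma~\ref{inv}\,a),
\begin{equation}\label{shift}
\Tr{n+1}\bigl(X^{\uparrow}\bigr)=\bigl(\Tr{n}X\bigr)^{\uparrow}.
\end{equation}

The operator $R_1$ commutes with $\Mb{1}\Mb{2}$ by (\ref{qma}). It commutes with
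$\Mb{3}=F_2F_1M_1(F_2F_1)^{-1}$ by (\ref{compat}), and hence with all $\Mb{j}$,
$j\ge3$. After shifting, $R_i$ commutes with $\Mb{i}\Mb{i+1}$ and with $\Mb{j}$
for $j\ge i+2$. It also commutes with $\Mb{j}$ for $j<i$, since these act in
other factors. So for $\beta\in\W_n$ the numerical matrix $\rho_R(\beta)$
commutes with $\Mb{1}\cdots\Mb{n}$ and, by lemma~\ref{inv}\,b), with
$D_1\cdots D_n$. This proves (\ref{cyc}).

For $\alpha\in\W_k$ and $\beta\in\W_l$ the same commutation rules give
\[
\Mb{1}\cdots\Mb{k+l}\,\rho_R(\alpha\beta^{\uparrow k})
=\bigl(\Mb{1}\cdots\Mb{k}\,\rho_R(\alpha)\bigr)
\bigl(\Mb{1}\cdots\Mb{l}\,\rho_R(\beta)\bigr)^{\uparrow k}.
\]
By (\ref{shift}), the R-trace of the second factor in the spaces $k+1,\dots,k+l$
is $I\,\ch_l(\beta)$. This proves (\ref{mult}). Finally,
$\alpha\beta^{\uparrow k}$ and $\beta\alpha^{\uparrow l}$ are conjugate by the
braid that carries a block of $k$ strands across a block of $l$ strands, so
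$\ch_k(\alpha)$ and $\ch_l(\beta)$ commute.
\end{proof}

For any multiplicative trace we define the {\em power sums}, the
{\em 2-contraction}, and the {\em complete} and {\em elementary} symmetric
functions by
\[
p_i:=\ch_i(\sigma_1\cdots\sigma_{i-1}),\qquad g:=\eta^{-1}\ch_2(\kappa_1),\qquad
s_i:=\ch_i(s^{(i)}),\qquad a_i:=\ch_i(a^{(i)}).
\]
Here $i\geq1$ for $p_i$, and $s_0=a_0=1$. Empty products are equal to $1$.

\section{Relations in the characteristic subalgebra}\label{sec5}

Throughout this section $\ch$ is an arbitrary multiplicative trace.

\subsection{Basic identities}\label{subsec5.1}

We first show how a generator $\kappa_j$ inside a trace turns into a factor $g$.

\begin{lem}\label{contr}
Let $j\ge1$ and $\alpha\in\W_j$.
\begin{itemize}
\item[{\rm a)}] If $\kappa_j\alpha\kappa_j=\alpha'\kappa_j$ with
$\alpha'\in\W_{j-1}$, then $\ch_{j+1}(\alpha\kappa_j)=g\,\ch_{j-1}(\alpha')$.
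\item[{\rm b)}] If $\sigma_j^{-1}\alpha\kappa_j=\alpha'\kappa_j$ with
$\alpha'\in\W_{j}$, then for all $k\ge j$
\[
\ch_{k+2}(\alpha\,\kappa_j\,\sigma_{j+1}\cdots\sigma_{k+1})
=g\,\ch_k(\alpha'\,\sigma_j\cdots\sigma_{k-1}).
\]
\end{itemize}
\end{lem}

\begin{proof}
a) By (\ref{bmw1}), (\ref{cyc}) and (\ref{mult}),
\[
\eta\,\ch_{j+1}(\alpha\kappa_j)=\ch_{j+1}(\kappa_j\alpha\kappa_j)
=\ch_{j+1}(\alpha'\kappa_j)=\eta\,g\,\ch_{j-1}(\alpha').
\]

b) Substitute $\kappa_j\sigma_{j+1}=\kappa_j\kappa_{j+1}\sigma_j^{-1}$, move
$\sigma_j^{-1}$ to the right end of the word, and bring it to the left end by
cyclicity. The left hand side becomes
$\ch_{k+2}(\alpha'\kappa_j\cdot\kappa_{j+1}\,\sigma_{j+2}\cdots\sigma_{k+1})$.
If $k=j$, apply a), using
$\kappa_{j+1}(\alpha'\kappa_j)\kappa_{j+1}=\alpha'\kappa_{j+1}$. If $k>j$, apply
induction on $k-j$, using
$\sigma_{j+1}^{-1}(\alpha'\kappa_j)\kappa_{j+1}=(\alpha'\sigma_j)\kappa_{j+1}$.
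\end{proof}

Assume (\ref{cond-s}). For $k\le n$ define
\begin{align*}
x_{k,i}&:=i_q\,\ch_k\bigl(s^{(i)}\,\sigma_i\,\sigma_{i+1}\cdots\sigma_{k-1}\bigr)
&&(1\le i\le k),\\
y_{k,i}&:=i_q\,\ch_k\bigl(s^{(i)}\,\kappa_i\,\sigma_{i+1}\cdots\sigma_{k-1}\bigr)
&&(1\le i< k).
\end{align*}
In particular $x_{k,k}=k_q\,s_k$. In the formulas below, terms containing
$x_{k,0}$, $y_{k,0}$ or the factor $0_q$ are to be omitted, so that we never
divide by $d_0$.

\begin{lem}\label{basic}
For $0\le i<k$ one has
\begin{align}
x_{k,i+1}&=q^{-i}s_i\,p_{k-i}+x_{k,i}+\frac{\lambda\mu}{d_i}\,y_{k,i}
&&(k\le n),\label{rec1}\\
y_{k+2,i+1}&=g\Bigl(\mu^{-1}q^{i}s_i\,p_{k-i}
+\frac{\lambda q^{2i-1}}{d_i}\,x_{k,i}+y_{k,i}\Bigr)&&(k\le n-2),\label{rec2}
\end{align}
and for $0\le k\le n-2$ one has
\begin{equation}\label{rec3}
\frac{\mu\,y_{k+2,k+1}}{d_{k+1}}
=-g\Bigl(\frac{q^{2k-2}x_{k,k}}{d_k}
+\frac{\mu q^{-k}+q^{k-1}}{\lambda}\,s_k\Bigr).
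\end{equation}
\end{lem}

\begin{proof}
In $x_{k,i+1}$ and $y_{k+2,i+1}$ the element
$(i+1)_q\,s^{(i+1)}=s^{(i)}b_is^{(i)}$ may be replaced by $s^{(i)}b_i$. Indeed,
the second $s^{(i)}$ commutes with everything to its right, and by cyclicity it
merges with the first (lemma~\ref{idem}). Note also that
$\ch_k(s^{(i)}\sigma_{i+1}\cdots\sigma_{k-1})=s_i\,p_{k-i}$ by (\ref{mult}).

Now (\ref{rec1}) is obtained by inserting the first expression (\ref{b}) for
$b_i$. The second expression gives, by (\ref{bmw1})--(\ref{bmw3}),
\begin{align*}
\sigma_{i+1}^{-1}\,b_i\,\kappa_{i+1}
&=\Bigl(\mu^{-1}q^i+i_q\,\kappa_i
+i_q\frac{\lambda q^{2i-1}}{d_i}\,\sigma_i\Bigr)\kappa_{i+1},\\
\kappa_{k+1}\,b_k\,\kappa_{k+1}&=c_k\,\kappa_{k+1},\qquad
c_k:=\eta q^k+\mu\,k_q+k_q\frac{\lambda q^{2k-1}}{d_k}.
\end{align*}
The first line and lemma~\ref{contr}\,b) with $\alpha=s^{(i)}b_i$ yield
(\ref{rec2}). The second line and lemma~\ref{contr}\,a) with
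$\alpha=s^{(k)}b_k$ yield $y_{k+2,k+1}=c_k\,g\,s_k$. This is (\ref{rec3}),
because by (\ref{dd})
\[
\mu c_k+q^{2k-2}k_q\frac{d_{k+1}}{d_k}
=\mu\eta q^k+(\mu^2+q^{2k})\,k_q
=\frac{\lambda\mu q^k-\mu^2q^{-k}+q^{3k}}{\lambda}
=-d_{k+1}\,\frac{\mu q^{-k}+q^{k-1}}{\lambda}.
\]
\end{proof}

\subsection{Newton and Wronski relations}\label{subsec5.2}

\begin{theor}\label{main}
Let $\ch$ be a multiplicative trace on the algebras $\W_k$, for example the one
with values in the characteristic subalgebra of a BMW type QM-algebra
$\mathcal{M}(R,F)$. If (\ref{cond-a}) holds, then
\begin{equation}\label{Na}
\sum_{i=0}^{n-1}(-q)^ia_i\,p_{n-i}=(-1)^{n-1}n_q\,a_n
+(-1)^n\sum_{i=1}^{\lfloor n/2\rfloor}
\bigl(\mu q^{n-2i}-q^{1-n+2i}\bigr)a_{n-2i}\,g^i .
\end{equation}
If (\ref{cond-s}) holds, then
\begin{equation}\label{Ns}
\sum_{i=0}^{n-1}q^{-i}s_i\,p_{n-i}=n_q\,s_n
+\sum_{i=1}^{\lfloor n/2\rfloor}
\bigl(\mu q^{2i-n}+q^{n-2i-1}\bigr)s_{n-2i}\,g^i .
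\end{equation}
If both conditions hold, then
\begin{equation}\label{Wr}
\sum_{i=0}^{n}(-1)^ia_i\,s_{n-i}=\delta_{n,0}-\delta_{n,2}\,g .
\end{equation}
\end{theor}

\begin{proof}
{\em Newton relations.} Assume (\ref{cond-s}) and put
$\Delta_k:=\lambda\mu\sum_{i=1}^{k-1}y_{k,i}/d_i$, so that
$\Delta_0=\Delta_1=0$. The sum of the relations (\ref{rec1}) with $k=n$
telescopes to
\begin{equation}\label{tel1}
\sum_{i=0}^{n-1}q^{-i}s_i\,p_{n-i}=n_q\,s_n-\Delta_n .
\end{equation}
To find $\Delta_n$, let $k\le n-2$ and subtract $q^{2i}g$ times (\ref{rec1})
from $\mu$ times (\ref{rec2}). The power sum drops out. By (\ref{dd}), both
remaining coefficients contain the factor $d_{i+1}/d_i$:
\[
\mu\,y_{k+2,i+1}-q^{2i}g\,x_{k,i+1}
=g\,\frac{d_{i+1}}{d_i}\bigl(\mu\,y_{k,i}-q^{2i-2}x_{k,i}\bigr).
\]
Equivalently,
\begin{equation}\label{key}
\frac{\mu\,y_{k+2,i+1}}{d_{i+1}}
=g\,\Bigl(\frac{\mu\,y_{k,i}}{d_i}
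+\frac{q^{2i}x_{k,i+1}}{d_{i+1}}-\frac{q^{2i-2}x_{k,i}}{d_i}\Bigr),
\qquad 0\le i<k .
\end{equation}
Add up these relations and (\ref{rec3}). All terms containing $x$ cancel, and
after multiplication by $\lambda$ we are left with
\[
\Delta_{k+2}=g\,\Delta_k-\bigl(\mu q^{-k}+q^{k-1}\bigr)s_k\,g .
\]
Applying this for $k=n-2,n-4,\dots$ turns (\ref{tel1}) into (\ref{Ns}).

The substitution $q\mapsto-q^{-1}$ preserves the algebras $\W_k$ and the
elements $p_i$ and $g$. It takes $s_i$ to $a_i$, $n_q$ to $(-1)^{n-1}n_q$, and
(\ref{cond-s}) to (\ref{cond-a}). Hence (\ref{Na}) is the relation (\ref{Ns})
for the parameter $-q^{-1}$.

\smallskip
{\em Wronski relations.} We work in $\mathcal{C}[t]/(t^{n+1})$ with
$s(t)=\sum_{i\ge0}s_it^i$, $a(t)=\sum_{i\ge0}a_it^i$ and
$p(t)=\sum_{i\ge1}p_it^i$. The relations (\ref{Ns}) of orders at most $n$ say
that
\[
s(q^{-1}t)\,p(t)=\frac{s(qt)-s(q^{-1}t)}{\lambda}
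+\frac{gt^2}{1-gt^2}\bigl(\mu\,s(q^{-1}t)+q^{-1}s(qt)\bigr).
\]
Put $z(t):=(1-gt^2)\bigl(1+\lambda p(t)\bigr)-\lambda\mu\,gt^2$; this series is
unchanged by $q\mapsto-q^{-1}$. After clearing denominators, the two families of
Newton relations read
\[
z(t)\,s(q^{-1}t)=(1-q^{-2}gt^2)\,s(qt),\qquad
z(t)\,a(-qt)=(1-q^{2}gt^2)\,a(-q^{-1}t).
\]
Multiply the first equality by $a(-qt)$ and the second by $s(q^{-1}t)$. The left
hand sides become equal, so the series
\[
w(t):=\frac{s(t)\,a(-t)}{1-gt^2}=1+\sum_{k\ge1}w_kt^k
\]
satisfies $w(qt)=w(q^{-1}t)$, that is, $\lambda\,k_q\,w_k=0$. Since $k_q\neq0$
for $1\le k\le n$, we get $s(t)\,a(-t)=1-gt^2$. The coefficient of $t^n$ in this
equality is (\ref{Wr}).
\end{proof}

\begin{rem}
{\rm Closing tangles in the Kauffman skein of the annulus is a multiplicative
trace with $g=1$. For this trace (\ref{Wr}) is the identity of \cite{MPS}
mentioned in the introduction, and (\ref{Na}), (\ref{Ns}) relate the closed
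braids $\sigma_1\cdots\sigma_{i-1}$ to the closures of the (anti)symmetrizers.}
\end{rem}

\begin{rem}
{\rm The longer route of \cite{OP} also produces identities between quantum
matrices, which are intended for the derivation of Cayley-Hamilton identities.
They are not part of theorem~\ref{main}, and the argument above bypasses them.}
\end{rem}

\end{document}
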